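# Oriented extensions of subfactor planar algebras: hyperfinite realization and the Temperley–Lieb classification

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An oriented factor planar algebra is the same thing as a unitary tensor category with a generator $X$. Its box spaces are $\operatorname{Hom}(1,X_w)$, where $w$ is a word in $\pm$, $X_+=X$ and $X_-=\bar X$. It is an *oriented extension* of a subfactor planar algebra $P$ if its alternating part is $P$. We call it *hyperfinite* if it is the planar algebra of a bifinite bimodule over the hyperfinite II₁ factor $R$.

### Previous results

Ghosh, Jones and Reddy [GJR] constructed the free oriented extension $\mathcal F(P)$. They proved that it is hyperfinite whenever $P$ is the standard invariant of a hyperfinite subfactor. In §3.3 they posed the problem of classifying all oriented extensions of the Temperley–Lieb planar algebra $TL^\delta$ for $\delta\ge2$.

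The closest classifications we know are the following.

- Mang and Weber [MW] classified the categories of two-coloured pair partitions with neutral blocks, and found a family indexed by subsemigroups of $\mathbb N_0$. There, all morphisms are assumed to be spanned by pairings.
- Edie-Michell [E], building on [L, IMP], classified the unitary fusion categories generated by an object of dimension $(1+\sqrt5)/2$.

### New results

We extend the realization theorem of [GJR] from the free extension to an infinite family, and we solve their classification problem.

**Theorem A.** Let $P$ be a subfactor planar algebra. Every additive submonoid $D\subseteq\mathbb N_0$ gives an oriented extension $\mathcal F_D(P)$, with the following properties.

1. $\mathcal F_{\mathbb N_0}(P)=\mathcal F(P)$.
2. If $P$ is irreducible of index $>1$, the $\mathcal F_D(P)$ are pairwise non-isomorphic.
3. If $P$ is the standard invariant of a hyperfinite subfactor, every $\mathcal F_D(P)$ is hyperfinite.

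The classification needs a second family. By [BHP], some II₁ factor $L$ has a bimodule $H$ whose planar algebra is the unshaded Temperley–Lieb planar algebra of modulus $\delta$. Put $H$ on the first leg of $L^{\otimes n}$ and compose with the cyclic permutation of the legs. Call the result $X_0$.

Let $\mathcal W_{n,\infty}$ be the planar algebra of the external tensor product $X_0\boxtimes\gamma$, where $\gamma\in\operatorname{Aut}R$ is aperiodic. Define $\mathcal W_{n,m,\zeta}$ in the same way, with $\gamma$ of outer period $2nm$ and obstruction $\zeta$. Such a $\gamma$ exists whenever $\zeta^{2nm}=1$ [C].

**Theorem B.** For every $\delta\ge2$, each oriented extension of $TL^\delta$ is isomorphic to exactly one of:

- $\mathcal F_D(TL^\delta)$, with $D\subseteq\mathbb N_0$ a submonoid;
- $\mathcal W_{n,\infty}$, with $n\ge1$;
- $\mathcal W_{n,m,\zeta}$, with $n,m\ge1$ and $\zeta^{2nm}=1$.

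The first case occurs exactly when all powers of $X$ are irreducible.

The diagrams spanning $\mathcal F_D(TL^\delta)$ are pairings of the kind found in [MW]. The main content of Theorem B is that the list is complete, with no combinatorial or finiteness hypothesis.

**Corollary C.** Let $\delta\geq 2$.

1. If a hyperfinite $TL^\delta$ subfactor exists, then every oriented extension of $TL^\delta$ with all powers of $X$ irreducible is hyperfinite. By [K, Theorem 1.2], this applies whenever $\delta^2$ is an integer.
2. All oriented extensions of $TL^\delta$ are hyperfinite if and only if the unshaded one is. This holds for $\delta=2$.

Part 1 follows from Theorems A and B. For part 2, also take $L=R$ above. At $\delta=2$ the unshaded category is amenable, hence hyperfinite [HY].

We do not determine which $P$ come from hyperfinite subfactors, and we do not classify extensions for $\delta<2$.

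**Conventions.** Tensor products are written by juxtaposition, $\langle U,V\rangle=\dim\operatorname{Hom}(U,V)$, and duals are standard. Isomorphisms of factors are regarded as invertible 1-morphisms.

## 2. The extensions $\mathcal F_D(P)$

### Diagrams

We generalize the overlay description of free products in [BJ].

Let $\Pi$ be a finite poset, or $\mathbb Z$ ordered by $i\preceq j\iff j-i\in D$. Its elements are *colours*. An *ideal* is a downward closed subset. For $\Pi=\mathbb Z$, put $\underline h=\{i:i<h\}$ and consider only ideals that differ from $\underline0$ by a finite set.

A colour $i$ is *movable* at $I$ if $I\triangle\{i\}$ is an ideal. Moving a colour incomparable with $i$ does not affect whether $i$ is movable. A *path* is a sequence of moves.

A *diagram* $T$ is an overlay, in general position in a disc, of $P$-labelled shaded tangles $T_i$ ($i\in\Pi$), almost all without strings. We require that:

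- the boxes of each $T_i$ avoid the other tangles;
- in every region, the set of $i$ for which that region is shaded in $T_i$ is an ideal.

In particular, only incomparable colours can cross. The boundary of $T$ is a closed path $\gamma$. Put
$$[T]=\bigotimes_iP(T_i)\in\bigotimes_iP_{\gamma,i},$$
where $P_{\gamma,i}$ is the box space for the boundary points of colour $i$. Let $V(\gamma)$ be the span of these vectors, with the tensor product inner product.

Now let $\Pi=\mathbb Z$. A word $w$ defines a path $\gamma(w)$ through the ideals $\underline h$, starting at $\underline0$, in which the letter $\pm$ changes $h$ by $\pm1$. Set $\mathcal F_D(P)_w=V(\gamma(w))$ if this path is closed, and $0$ otherwise.

An oriented tangle whose discs all carry closed words has a height function on its regions, zero at the outer marked interval. Give colour $i$ to the strings between heights $i$ and $i+1$. Insert a diagram into each inner disc, after shifting its colours by the height of the marked interval of that disc. The result is a diagram.

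On the vectors $[T]$, this operation is a tensor product of tangle actions of $P$, so it is well defined. Positivity, finite dimensionality and sphericality are inherited from $P$. An alternating word involves only one colour, so the alternating part is $P$. Thus $\mathcal F_D(P)$ is an oriented extension.

**Proof of Theorem A(1).** For $D=\mathbb N_0$, diagrams are exactly the oriented tangles with $P$-labelled alternating discs. A closed diagram evaluates to the product of the values of its components. This is the construction of $\mathcal F(P)$ in [GJR]. ∎

**Proof of Theorem A(2).** Let $d$ be the least element of $D\triangle D'$, say $d\in D$. Put $w=(+^{d+1}-^{d+1})^2$. Its path has two peaks and two valleys.

For each colour in $[0,d]$, let $\pi$ be the Temperley–Lieb diagram capping off the peaks and $\nu$ the one capping off the valleys. These are linearly independent. The other colours contribute only scalars and can be erased. Hence $\mathcal F_D(P)_w\subseteq\mathcal F_{D'}(P)_w$.

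In a $D$-diagram, $T_0$ and $T_d$ are disjoint. So either no component of $T_d$ joins the peaks, or no component of $T_0$ joins the valleys. By irreducibility, $P(T_d)\in\mathbb C\pi$ or $P(T_0)\in\mathbb C\nu$.

The set $J=\{j\in[0,d]:d-j\in D'\}$ is a $D'$-ideal of $[0,d]$ that contains $d$ but not $0$. Use crossings to bring the colours of $J$ next to the valleys. Cap them around the valleys, and cap the other colours around the peaks. This $D'$-diagram has $P(T_d)=\nu$ and $P(T_0)=\pi$. So the inclusion is strict and the dimensions differ. ∎

### A recognition criterion

A *$P$-system* over $\Pi$, in a unitary 2-category with simple units, consists of:

- an object $M_I$ for each ideal $I$;
- for each $i\notin I$ movable at $I$, a 1-morphism $x_{I,i}$ with left end $M_I$ and right end $M_{I\cup i}$, whose shaded planar algebra is identified with $P$;
- for distinct such $i,j$, mutually inverse unitary crossings between $x_{I,i}x_{I\cup i,j}$ and $x_{I,j}x_{I\cup j,i}$.

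Paths $\gamma$ then give 1-morphisms $x_\gamma$, and diagrams give intertwiners. We require the value of a diagram to be unchanged when a string slides across a cup, cap, box or crossing whose colours are incomparable with its own.

A *letter* of colour $i$ is a simple 1-morphism, other than the two units, of the two-object 2-category generated by some $x_{I,i}$. A composable word of letters is *reduced* if any two letters of the same colour are separated by a letter of a different, comparable colour.

**Lemma 2.1.** In a $P$-system:

(a) A closed diagram $T$ has value $\prod_iP(T_i)$.

(b) Every $x_\gamma$ is a direct sum of reduced words, via isometries that are linear combinations of diagrams.

(c) Suppose no nonempty reduced word from $I$ to $I$ contains the unit. Then for every closed path $\gamma$ at $I$, evaluation of diagrams is a unitary $V(\gamma)\to\operatorname{Hom}(1,x_\gamma)$.

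*Proof.* (a) The *hull* of a connected component of some $T_i$ is its union with its bounded complementary regions. Choose a component $K$, of colour $i$, whose hull has least area. Any other component meeting this hull crosses $K$, since otherwise it would have a smaller hull.

So all other strings in a small disc neighbourhood of the hull have colours incomparable with $i$, and $i$ is movable throughout that neighbourhood. Shrink $K$ there by sliding moves until it meets nothing. Replace it by its scalar value and induct.

(b) If a word is not reduced, two letters of equal colour can be made adjacent by unitary crossings. Decompose their product using $P$. This shortens the word, so the process terminates.

(c) The map is well defined and isometric by (a), and surjective by (b). ∎

A system over $\mathbb Z$ is *covariant* if there are isomorphisms $\sigma:M_I\to M_{I+1}$ that preserve all the data while shifting colours by one. In that case put $X=x_{\underline0,0}\,\sigma$.

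**Lemma 2.2.** In a covariant system, suppose $W\sigma^h$ does not contain the unit for any $h\in\mathbb Z$ and any nonempty reduced word $W$ from $\underline0$ to $\underline h$. Then the planar algebra of $X$ is $\mathcal F_D(P)$.

*Proof.* Moving every $\sigma^{\pm1}$ to the right gives $X_w=x_{\gamma(w)}\sigma^h$, where $\underline h$ is the endpoint of $\gamma(w)$. Lemma 2.1(b),(c) identifies the box spaces. An intertwiner inserted at height $h$ is transported by $\sigma^h$, which shifts its colours by $h$. So the tangle actions agree. ∎

## 3. Proof of Theorem A(3)

We use a Baire category argument, as in Vaes [V], and an arrangement of tensor legs similar to that of [CC]. The first lemma is a form of Popa's pinching argument [P].

**Lemma 3.1.** Let $K$ be a bimodule over a II₁ factor $S$ with no nonzero central vector. For $\xi\in K$ and $\varepsilon>0$, there is a finite partition of unity $(f_t)$ in $S$ with $\|\sum_tf_t\xi f_t\|<\varepsilon$.

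*Proof.* The least-norm vector in the closed convex hull of the unitary conjugates of $\xi$ is central, hence zero. So some unitary $u$ of finite spectrum satisfies $\|u\xi u^*-\xi\|\ge\|\xi\|$.

Let $E$ be the pinching by the spectral projections of $u$. Then $2\|\xi-E\xi\|\ge\|\xi\|$, so $\|E\xi\|^2\le\frac34\|\xi\|^2$. By Morita equivalence, no corner $fKf$ has a nonzero $fSf$-central vector. Repeat the step in each corner and iterate. ∎

### The model

Let $H$ be a bifinite $R$-bimodule with shaded planar algebra $P$. Replacing $H$ by its external tensor product with an outer automorphism, we may assume that no letter of $H$, even or odd, is the trivial bimodule.

Take copies $R_i$ and $R_{ij}$ of $R$, and put
$$M=\bigotimes_{i\in\mathbb Z}R_i\otimes\bigotimes_{i\preceq j}R_{ij}\cong R.$$
Let $\sigma$ shift all indices by one. Let $A_i$ be the tensor product of the legs having $i$ as an index. If $i$ and $j$ are incomparable, then $A_i$ and $A_j$ share no leg.

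For $\alpha\in\operatorname{Aut}A_0$, put $\alpha_i=\sigma^i(\alpha\otimes\mathrm{id})\sigma^{-i}$. Let $H_i$ be $H$ on the leg $R_i$, tensored with the trivial bimodule on all other legs. Define
$$M_I=M,\qquad x_{I,i}=\alpha_iH_i\alpha_i.$$
Incomparable colours act on disjoint legs, so the canonical interchange unitaries make this a covariant $P$-system. We show that a generic $\alpha$ satisfies the hypothesis of Lemma 2.2.

First let $h\ne0$, and let $z_l\in R_l$ be unitaries of trace zero. A word $W$ acts trivially on almost all $R_l$. So $z_l\xi z_l^*\to0$ weakly as $l\to\infty$, for every $\xi\in W\sigma^h$. Hence there is no nonzero central vector, whatever $\alpha$ is.

There are countably many words, so it remains to prove the following.

**Proposition 3.2.** Fix a nonempty reduced word. For $\alpha$ in a dense $G_\delta$ subset of $\operatorname{Aut}A_0$, the corresponding bimodule $W(\alpha)$ has no nonzero central vector.

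*Proof.* Write
$$W(\alpha)=\prod_{k=1}^s\alpha_{i_k}^{\pm1}K_k\,\alpha_{i_k}^{\pm1},$$
where $K_k$ is a letter of $H$ placed on the leg $R_{i_k}$. Choose increasing matrix subalgebras $B_l$ generating $R$. Let $\mathcal B_l$ be the algebraic tensor product of the $B_l$ over all legs.

Take vectors $\xi_k=\eta_k\otimes m_k\in K_k$, where $\eta_k$ is a bounded vector of the letter and $m_k\in\bigcup_l\mathcal B_l$ lives on the other legs. Twisting does not change the Hilbert space of $K_k$. So these vectors define an elementary tensor $\xi(\alpha)\in W(\alpha)$. A fixed countable family of such tensors is total for every $\alpha$.

Let $\phi_\xi(\alpha)$ be the norm of the projection of $\xi(\alpha)$ onto the central vectors. It is the infimum of the norms of convex combinations of unitary conjugates of $\xi(\alpha)$. Each such norm is computed from iterated $M$-valued inner products, and so is continuous in $\alpha$.

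Hence $\{\phi_\xi<\varepsilon\}$ is open. By Baire's theorem, it suffices to show that $\phi_\xi$ has infimum zero on every nonempty open set $\mathcal O$.

**Step 1: inner automorphisms.** Inner automorphisms are dense in $\operatorname{Aut}A_0$. So there are $l$ and a unitary $v\in\mathcal B_l\cap A_0$ such that $\operatorname{Ad}(vu)\in\mathcal O$ for every unitary $u\in\mathcal B_l'\cap A_0$. Enlarge $l$ so that all $m_k$ lie in $\mathcal B_l$.

Suppose $u=u^*$, and put $u_i=\sigma^i(u)$. The natural unitary $W(\operatorname{Ad}(vu))\cong W(\mathrm{id})$ sends our tensor to
$$\bigotimes_ku_{i_k}\xi'_ku_{i_k},\qquad \xi_k'=\sigma^{i_k}(v)^{\pm1}\,\xi_k\,\sigma^{i_k}(v)^{\pm1}.\tag{1}$$

Put $S=B_l'\cap R$, acting on $K_k$ through the leg $R_{i_k}$. Since $R=B_l\otimes S$ and the letters are nontrivial, $\bigoplus_kK_k$ has no nonzero $S$-central vector. Lemma 3.1 gives a finite partition $(f_t)_{t\in F}$ in $S$ such that $E\xi'_k=\sum_tf_t\xi_k'f_t$ has norm less than $\varepsilon$ for all $k$.

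**Step 2: a Coxeter group.** Call $i\neq j$ *adjacent* if they are comparable and $|i-j|\le\max_{k,k'}|i_k-i_{k'}|$. Every colour has the same finite number $\kappa$ of neighbours.

Let $\Gamma$ be the right-angled Coxeter group with generators $s_{i,t}$ ($i\in\mathbb Z$, $t\in F$), where $s_{i,t}$ and $s_{j,t'}$ commute when $i,j$ are distinct and not adjacent. Since our word is reduced, the normal form theorem for graph products [G] shows that the finitely many elements
$$\prod_{k=1}^ss_{i_k,t_k}s_{i_k,t'_k}\qquad(t_k\ne t_k'\text{ for all }k)\tag{2}$$
are nontrivial.

Let $\Lambda$ be the free abelian group with basis $e_{i,t}$ and $e_{\{i,j\}}$, for $i,j$ adjacent. Define a symmetric form by
$$(e_{i,t},e_{i,t'})=\kappa-1+2\delta_{tt'},\qquad(e_{\{i,j\}},e_{\{i,j\}})=-1,$$
with all other pairings zero. The vectors $v_{i,t}=e_{i,t}+\sum_je_{\{i,j\}}$ are linearly independent, and their Gram matrix is the Tits form of $\Gamma$.

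The reflections $\lambda\mapsto\lambda-2(\lambda,v_{i,t})v_{i,t}$ therefore define a representation of $\Gamma$ containing the Tits representation, which is faithful. The reflection $s_{i,t}$ reads and changes only coordinates that have $i$ as an index.

Reduce modulo a prime $p$ so large that the elements (2) still act nontrivially. Assign a copy of $B(\ell^2\mathbb F_p)$ to each coordinate, compatibly with $\sigma$. For $e_{\{i,j\}}$ use a copy inside $S\subset R_{ij}$. For the $e_{i,t}$ use commuting copies inside $S\subset R_{ii}$.

The reflections become self-adjoint permutation unitaries $g_{i,t}=\sigma^i(g_{0,t})\in A_i$. A nontrivial linear map fixes at most a fraction $1/p$ of the vectors. So the image of each element (2) has trace in $[0,1/p]$.

**Step 3: the estimate.** Take $u=\sum_tf_tg_{0,t}$, with the $f_t$ on the leg $R_0$. This is a self-adjoint unitary in $\mathcal B_l'\cap A_0$.

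Replace each $\xi_k'$ in (1) by $\xi'_k-E\xi'_k$. Since $E$ is an average of unitary conjugations, telescoping bounds the error by $C\varepsilon$. Here $C$ depends only on $s$ and on the left and right bounds of the $\xi'_k$.

Let $G$ be the tensor product of the algebras $S$ over all legs $R_{ij}$. Then $W(\mathrm{id})=W'\otimes L^2(G)$, and its central vectors lie in $W'\otimes1$. The modified vector is
$$\sum_{t_k\ne t_k'}\Big(\bigotimes_kf_{t_k}\xi'_kf_{t'_k}\Big)\otimes\prod_kg_{i_k,t_k}g_{i_k,t'_k}.$$
Its projection onto $W'\otimes1$ tends to zero as $p\to\infty$. So $\inf_{\mathcal O}\phi_\xi\le C\varepsilon$, and $\varepsilon$ was arbitrary. ∎

This completes the proof of Theorem A.

## 4. Chains of Temperley–Lieb subfactors

Fix $\delta\ge2$. We now work with finite-index unital homomorphisms between type III factors. The left end of a homomorphism is its target, and the right end is its source. We use each statement together with its left–right mirror image.

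Intermediate factors of an irreducible inclusion $Y:N\to M$ correspond to sub-Q-systems of $Y\bar Y$ (see [ILP]). This gives two standard facts.

- **(G1)** An intermediate factor, with inclusion $x$ into $M$, is determined by the subobject $x\bar x$ of $Y\bar Y$.
- **(G2)** The largest subobject of $Y\bar Y$ lying in a given full rigid tensor subcategory arises from an intermediate factor in this way.

An *edge* is a homomorphism $x$ with standard invariant $TL^\delta$. Its two ends are treated as distinct objects. Its letters are the nontrivial Jones–Wenzl summands of alternating words. We write $x_k$ for the summand of length $k$ starting with $x$, and $x_0=1$.

The classes $\ell(x)=x_2$ and $r(x)=\ell(\bar x)$ are called *walls*. For a wall $c=x_2$, put $c_k=x_{2k}$. The $c_k$ are polynomials in $c$, their dimensions increase strictly, and
$$c_kc_l=\bigoplus_{j=|k-l|}^{k+l}c_j.$$
A letter $a$ of length $k$ has walls $\ell(a)$ and $r(a)$ at its ends, and $a\bar a=\bigoplus_{j\le k}\ell(a)_j$.

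### Fusion lemmas

The first lemma is a form of the torsion-freeness of the $SU(2)$ fusion rules [AD].

**Lemma 4.1.** Let $x$ be an edge, $c=\ell(x)$, and $Y$ irreducible with the same left end as $x$. Then $Y\cong x_kY_0$ for some $k\ge0$, where $Y_0$ and its products $aY_0$ with composable letters $a$ of $x$ are irreducible and pairwise inequivalent. Moreover, $\langle c_jY,Y\rangle$ equals $1$ for $j\le k$ and $0$ for $j>k$.

*Proof.* Consider the component of $Y$ in the bipartite fusion graph for left multiplication by $x$ and $\bar x$. Let $a_j$ be the Jones–Wenzl summand of length $j$ composable with $Y$.

For each vertex $Z$, the number $\langle a_jY,Z\rangle=\langle a_j,Z\bar Y\rangle$ vanishes for large $j$. So the component is infinite. By the Jones–Wenzl recursion, the function
$$Z\mapsto\sum_j(j+1)\langle a_jY,Z\rangle$$
is a positive eigenfunction with eigenvalue $2$. The component therefore has norm at most $2$, so it is $A_\infty$, $D_\infty$ or $A_{\infty,\infty}$.

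In the last two graphs, some vertex occurs in its own product with the letter of length $4j$ for every $j$. This contradicts the same vanishing argument. So the graph is $A_\infty$. Take $Y_0$ to be its endpoint; the assertions follow from the recursion. ∎

Call $k$ the *depth* of $Y$ for $c$, and call $Y$ *free* for $c$ if $k=0$. The lemma has four consequences.

- If $a$ is a letter with $r(a)=c$, then $Y$ is free for $c$ exactly when $aY$ is irreducible.
- *Cancellation:* if $a$ is a letter and $aU\cong aV$, then $U\cong V$. Indeed, on each $A_\infty$ component, a letter of length $k$ sends vertex $j$ to vertex $j+k$ plus lower vertices.
- Edges $x,x'$ with the same left wall differ by an isomorphism on the right. Indeed, $x'$ has depth one, so $x'\cong xY_0$ with $d(Y_0)=1$.
- Distinct walls $b,c$ at one factor are free for each other, since $\langle c,bb\rangle=0$.

Say that $Y$ *links $c$ to $c'$* if $cY\cong Yc'$ and this product is irreducible. Then $c_kY\cong Yc'_k$ for all $k$. If $Y$ is a product of letters, each of $c,c'$ determines the other, by cancellation.

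Say that two walls *commute* if they are distinct and $bc\cong cb$. Cancellation also gives:

**(∗)** If an edge links $b$ to $b'$ and $c$ to $c'$, then $b=c$ if and only if $b'=c'$. Likewise, $b,c$ commute if and only if $b',c'$ commute.

**Lemma 4.2.**

(a) Suppose $Y$ is free for $c$ on the left and for $c'$ on the right. If $c_kY\cong Yc'_l$ with $(k,l)\ne(0,0)$, then $Y$ links $c$ to $c'$.

(b) If $Y$ links $c$ to $c'$, then every wall $b\subset\bar YY$ commutes with $c'$.

*Proof.* (a) Comparing dimensions gives $k=l$. Then $c_kc_kY\cong Yc'_kc'_k$, that is,
$$\bigoplus_{j\le2k}c_jY\cong\bigoplus_{j\le2k}Yc'_j.$$
All summands are irreducible. Compare those of second smallest dimension.

(b) Since $Y$ is free for $c'$, we have $b\ne c'$. Put $A=\bar YY$, so that $c'_kA\cong Ac'_k$. Each $c_k'b$ is irreducible, so it lies in $ac_k'$ for some irreducible summand $a$ of $A$.

Since $A$ has finitely many summands, the same $a$ serves for two indices $k\ne l$. Then $a$ lies in both $c_k'bc_k'$ and $c_l'bc_l'$. Hence
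$$\langle c'_lc'_kb,\;bc'_lc'_k\rangle\ne0.$$
As $c'_lc_k'$ does not contain the unit, $c_i'b\cong bc_j'$ for some $i,j\ge1$. Apply (a) to $b$. ∎

A *square* is an equality $xz=z'x'$ of irreducible inclusions, in which all four maps are inclusions that are edges, and the two middle factors are different.

**Lemma 4.3.**

(a) In a square, the identity $xz\to z'x'$ and all its rotations are unitary. The two walls at each corner commute. Each side links the walls of the two sides adjacent to it.

(b) If inclusions $x,z$ are edges and $r(x)$ commutes with $\ell(z)$, then $xz$ is part of a square.

*Proof.* (a) Put $Y=xz$. By Lemma 4.1, every wall has multiplicity at most one in $Y\bar Y$ and in $\bar YY$. So (G1) gives $\ell(x)\ne\ell(z')$ and $r(z)\ne r(x')$.

Thus $\bar z'x$ and $x'\bar z$ are irreducible of dimension $\delta^2$. Rotation preserves the 2-norm given by the categorical trace, so the rotated identity between them is unitary. The other rotations are treated in the same way.

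The walls at the two middle corners are distinct because $Y$ is irreducible. The remaining claims follow from computations such as
$$z'\bar z'x\cong z'x'\bar z=xz\bar z,\qquad \bar xxz\bar z=\bar xz'x'\bar z\cong z\bar x'\bar z'x\cong z\bar z\bar xx.$$

(b) Put $b=r(x)$, $c=\ell(z)$ and $Y=xz$, which is irreducible. Each $bc_k\cong c_kb$ is irreducible, so $xc_k$ is irreducible. Also,
$$\langle xc_kb_j,xc_k\rangle=\langle c_kb_j,c_k(1+b)\rangle$$
is nonzero exactly for $j\le1$. By Lemma 4.1, $xc_k\cong c'_kx$ for an irreducible $c'_k$ that is free on the right for $e=\ell(x)$.

By cancellation, the $c'_k$ obey the same fusion rules as the $c_k$. So they span a full rigid tensor subcategory $\mathcal D$. Writing $c'=c_1'$, we have the irreducible decomposition
$$Y\bar Y=1+c'+e+c'e.$$
Freeness gives $e\ne c'$, so $e\notin\mathcal D$ by dimension. Then also $c'e\notin\mathcal D$, because $e\subset c'c'e$.

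By (G2), $Y=z'x'$ with $z'\bar z'=1+c'$. These fusion rules make $z'$ an edge, and $\ell(z')\ne\ell(x)$.

The mirror argument gives $\bar YY=1+f+b'+fb'$ with distinct walls $f,b'$. The subobject $\bar x'x'$ contains $1$ and has dimension $\delta^2$. So it is $1+f$ or $1+b'$. In either case $x'$ is an edge. ∎

### Frames

Let $N_0\supset\dots\supset N_m$ be a chain of edges whose composite is irreducible. A *frame* for it consists of a partial order on $\Pi=\{0,\dots,m-1\}$, contained in the usual order, and factors $M_I$ indexed by its ideals. We require $M_{\{0,\dots,k-1\}}=N_k$ and:

1. each $M_{I\cup i}\subset M_I$ is an edge;
2. $M_{I\cup i}\ne M_{I\cup j}$ for distinct colours $i,j\notin I$ movable at $I$;
3. if $i\prec j$ are both movable at $I$, then $c(I,i)$ and $c(I,j)$ do not commute.

Here $c(I,i)$ is the wall at $M_I$ of the edge of colour $i$. Different colours have different walls at $M_I$. For incomparable colours this is Lemma 4.3(a). For comparable colours it holds because the composite of the two edges is irreducible.

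A frame is a $TL^\delta$-system, with the identity intertwiners of its squares as crossings. Sliding across cups and caps is the unitarity in Lemma 4.3(a). Sliding across a crossing is trivial when all three strings are inclusions, since every crossing is then the operator $1$. The other orientations follow by rotating and sliding across cups and caps.

**Lemma 4.4.** In a frame:

(a) Let $Y$ be a word of letters from $I$ to $J$ that links a wall $b$ to $c(J,j)$. Then $j$ is incomparable with every colour of $Y$, and $b=c(I,j)$.

(b) Every reduced word is irreducible.

*Proof.* (a) The empty word is trivial, so write $Y=Za$, where the letter $a$ runs from $J'$ to $J$. Since $r(a)\subset\bar YY$, Lemma 4.2(b) shows that $r(a)$ commutes with $c(J,j)$. By condition 3, the colour of $a$ is incomparable with $j$.

Thus $a$ links $c(J',j)$ to $c(J,j)$. Cancelling $a$, we see that $Z$ links $b$ to $c(J',j)$. Induct on the length.

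(b) Let $aYa'$ be reduced, and assume all shorter reduced words are irreducible. Then $Y$ is free for $b=r(a)$ and for $c=\ell(a')$. The number $\langle aYa',aYa'\rangle$ is a sum of terms $\langle b_kY,Yc_l\rangle$, with $(0,0)$ occurring once.

If the sum exceeds $1$, then $Y$ links $b$ to $c$, by Lemma 4.2(a). By part (a), $a$ and $a'$ then have the same colour, which is incomparable with all colours of $Y$. This contradicts reducedness. ∎

**Proposition 4.5.** Every chain of edges with irreducible composite has a unique frame.

*Proof.* We induct on the length. Suppose $N_0\supset\dots\supset N_m$ has its unique frame. Let $y:N_{m+1}\to N_m$ be the next edge and put $c=\ell(y)$.

Let $\iota_I:N_m\to M_I$ be the inclusion. It is free for $c$, since $\iota_Iy$ is irreducible. Call $I$ *good* if $\iota_I$ links some wall $c_I$ to $c$. The ideal $\Pi$ is good.

*(i) Let $J$ be good and $i$ maximal in $J$. Then $J\setminus i$ is good if and only if $c_J$ commutes with $c(J,i)$.*

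By cancellation of $\iota_J$, the ideal $J\setminus i$ is good exactly when the edge $M_J\to M_{J\setminus i}$ links some wall to $c_J$. Now apply Lemmas 4.2(b) and 4.3.

*(ii) Good ideals are closed upwards.*

Let $I\subsetneq J$ be good, and let $i\in J\setminus I$ be maximal in $J$. By cancellation, the inclusion $M_J\to M_I$ links $c_I$ to $c_J$. It factors through the edge of colour $i$, so $J\setminus i$ is good by Lemma 4.2(b) and (i). Starting from $\Pi$, such steps reach every ideal containing $I$.

*(iii) If $J$, $J\setminus i$ and $J\setminus j$ are good, so is $J\setminus\{i,j\}$.*

The edge of colour $i$ links $c_{J\setminus i}$ to $c_J$, and $c(J\setminus i,j)$ to $c(J,j)$. Apply (∗) and (i).

By (ii), (iii) and the diamond lemma, the good ideals are exactly those containing a single ideal $I_0$. Declare $i\prec m$ if and only if $i\in I_0$. The new ideals are the sets $I\cup m$ with $I$ good.

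Define $M_{I\cup m}$ to be the factor between $N_{m+1}$ and $M_I$ whose inclusion into $M_I$ is an edge with left wall $c_I$. There is at most one such factor, by (G1) and Lemma 4.1. For $I=\Pi$ it is $N_{m+1}$.

Suppose it exists for $J$, and $J\setminus i$ is good. Apply Lemma 4.3(b) to $M_{J\setminus i}\supset M_J\supset M_{J\cup m}$. The fourth corner of the resulting square is $M_{(J\setminus i)\cup m}$.

This proves existence of all the new factors, condition 1, and condition 2 for pairs involving $m$. Condition 3 for such pairs is (i). For other pairs, conditions 2 and 3 pass from $I$ to $I\cup m$ by (∗).

For uniqueness, note that any frame for the longer chain restricts to the given one. By Lemmas 4.3(a) and 4.4(a), an ideal is good exactly when it contains all predecessors of $m$. This determines the order. The walls $c_I$ then determine the factors. ∎

In particular, by Lemmas 2.1 and 4.4, an irreducible composite of two $TL^\delta$ subfactors has either the Fuss–Catalan or the tensor product standard invariant.

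## 5. Proof of Theorem B

Let $Q$ be an oriented extension of $TL^\delta$. Realize it by bimodules [BHP] and tensor with a type III factor. Then $Q$ is the planar algebra of an endomorphism $\rho$ of a type III factor $N_0$.

Extend $\rho$ to an automorphism $\sigma$ of the algebraic direct limit of $N_0$ along $\rho$. Put $N_k=\sigma^k(N_0)$ for $k\in\mathbb Z$. The inclusions $x^k:N_{k+1}\to N_k$ are edges, and
$$\rho^k=x^0\cdots x^{k-1}\sigma^k\qquad(k\geq 0).$$

### Case 1: all powers of $\rho$ are irreducible

Every finite segment of the chain has a unique frame, and frames restrict to subsegments. So they glue to a partial order on $\mathbb Z$ and factors $M_I$.

By uniqueness, the order is translation invariant and $\sigma(M_I)=M_{I+1}$. Hence $D=\{d:0\preceq d\}$ is a submonoid of $\mathbb N_0$. Choosing conjugates and standard solutions compatibly with $\sigma$ gives a covariant system.

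By Lemma 4.4(b), nonempty reduced words are irreducible of dimension greater than one. So Lemma 2.2 gives $Q\cong\mathcal F_D(TL^\delta)$. Theorem A(2) shows that $D$ is unique.

Conversely, in $\mathcal F_D(TL^\delta)$ the space $\operatorname{End}(X^k)$ lies in a tensor product of one-dimensional spaces. So all powers of $X$ are irreducible there.

### Case 2: some power is reducible

Let $n\ge1$ be least such that $\rho^{n+1}$ is reducible.

**Folding the chain onto a cube.** The product $Y=x^1\cdots x^{n-1}$ is free for $r(x^0)$ and for $\ell(x^n)$. Since $x^0Yx^n$ is reducible, Frobenius reciprocity shows that $Y$ links $r(x^0)$ to $\ell(x^n)$.

Apply Lemma 4.4(a) to $\bar Y$ in the frame of $N_0\supset\dots\supset N_n$. It shows that $0$ is incomparable with $1,\dots,n-1$. By translation and uniqueness of frames, all $n$ colours are pairwise incomparable. So the ideals form a cube.

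Starting at $I_0=\varnothing$, move the colours $0,1,\dots,n-1,0,1,\dots$ in turn. This gives ideals $I_k$, with least period $2n$, and edges $y^k$ from $I_k$ to $I_{k+1}$. We claim that there are isomorphisms $\varphi_k:N_k\to M_{I_k}$ with
$$\varphi_kx^k\cong y^k\varphi_{k+1}.\tag{3}$$

Take $\varphi_k=\mathrm{id}$ for $k\le n$. Suppose $\varphi_0,\dots,\varphi_k$ have been constructed, with $k\ge n$. By translation, $y^{k-n+1}\cdots y^{k-1}$ links $r(y^{k-n})$ to $\ell(\varphi_kx^k)$. In the cube, it also links that wall to $\ell(y^k)$. So $\varphi_kx^k$ and $y^k$ have the same left wall, which gives $\varphi_{k+1}$.

**The algebras $\operatorname{End}(\rho^k)$.** Put $\psi_k=\varphi_k\sigma^k$, so that $\rho^k\cong y^0\cdots y^{k-1}\psi_k$. Let $k_r$ be the number of integers in $[0,k)$ congruent to $r$ modulo $n$. Lemmas 2.1(c) and 4.4(b) give
$$\operatorname{End}(\rho^k)\cong\bigotimes_{r=0}^{n-1}TL_{k_r}(\delta).\tag{4}$$

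Let $e\in\operatorname{End}(\rho^{n+1})\cong\mathbb C^2$ be the projection onto the summand of smaller dimension. Since (3) preserves dimensions, $e_i=1^{\otimes i}\otimes e$ corresponds to the Jones projection joining strands $i$ and $i+n$. These projections generate (4). So the algebras $\operatorname{End}(\rho^k)$, together with their tensor products, depend only on $n$ and $\delta$.

**The invertible object.** The irreducible summands of $\rho^k$ are the $Y_{\mathbf j}\psi_k$. Here $Y_{\mathbf j}$ is the product, over the colours $r$, of Jones–Wenzl summands of lengths $j_r\le k_r$, with $j_r\equiv k_r\pmod2$. The number $j_r$ is the depth for the wall $c(\varnothing,r)$, so it is an invariant of the summand.

In particular, $\rho^{2n}$ has a unique invertible summand $\theta=\psi_{2n}$, with projection $e_0\cdots e_{n-1}$. Also, $\rho^{2n+1}$ has only one class of summands of dimension $\delta$. So $\theta\rho\cong\rho\theta$.

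Comparing the summands $Y_{\mathbf j}\psi_k\theta$ and $Y_{\mathbf j}\psi_{k+2n}$ of $\rho^{k+2n}$, and cancelling, gives $\psi_{k+2n}\cong\psi_k\theta$.

Let $m\in\mathbb N\cup\{\infty\}$ be the order of the class of $\theta$. A common summand of $\rho^k$ and $\rho^l$ forces $I_k=I_l$ and $\psi_k\cong\psi_l$. Therefore
$$\operatorname{Hom}(\rho^k,\rho^l)=0\quad\text{unless }k\equiv l\pmod{2nm}.\tag{5}$$
For $m=\infty$, the congruence is read as $k=l$.

The models $\mathcal W$ have the invariants $n,m$ given by their subscripts. Indeed, $X_0^k$ is irreducible exactly for $k\le n$, and $X_0^{2n}$ contains the unit. So in these models $\theta=1\boxtimes\gamma^{2n}$.

**The case $m=\infty$.** Let $Q'\subseteq Q$ be the planar subalgebra generated by $e$. Take a closed $e$-labelled tangle, translate its heights to be nonnegative, and transport it by (3). Each $e$ becomes $\delta^{-1}$ times a cup–cap diagram in the cube. By Lemma 2.1(a), the value of the tangle depends only on $n$ and $\delta$. By positivity, $Q'$ is determined by $n$ and $\delta$.

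By (4) and (5), the categories of $Q'$ and $Q$ have the same spaces $\operatorname{Hom}(\rho^k,\rho^l)$. In the category of $Q'$, the object $\theta$ is invertible and commutes with $\rho$, and $\bar\rho\theta\subset\rho^{2n-1}$.

So for any word $w$ and large $j$, both $\theta^j$ and $\rho_w\theta^j$ are summands of powers of $\rho$ in that category. Hence
$$\operatorname{Hom}(1,\rho_w)\cong\operatorname{Hom}(\theta^j,\rho_w\theta^j)$$
has the same dimension for $Q'$ as for $Q$. Thus $Q=Q'$. The same argument applies to $\mathcal W_{n,\infty}$, so $Q\cong\mathcal W_{n,\infty}$.

**The case $m<\infty$.** We follow the reconstruction method of Kazhdan and Wenzl [KW]. Put $N=2nm$. Since $1\subset\rho^N$, every irreducible object is a summand of a power of $\rho$. So $Q$ is determined by the spaces $\operatorname{Hom}(\rho^k,\rho^l)$, with their composition, adjoint and tensor product.

Put $q=(e_0\cdots e_{n-1})^{\otimes m}$, and choose an isometry $v:1\to\rho^N$ with $vv^*=q$. By (5), every morphism $\rho^k\to\rho^l$ with $l\ge k$ is zero unless $l=k+jN$. In that case it has the form $f(v^{\otimes j}\otimes1)$ for a unique
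$$f\in\operatorname{End}(\rho^l)(q^{\otimes j}\otimes1).$$

The projections $q\otimes1$ and $1\otimes q$ are equivalent and minimal in $\operatorname{End}(\rho^{N+1})$. Fix, once and for all, a partial isometry $s$ from the first to the second in the algebra (4). Then
$$1_\rho\otimes v=\omega\,s(v\otimes1_\rho)\tag{6}$$
for a phase $\omega$ that does not depend on the choice of $v$.

The algebras (4), the relations $v^*v=1$ and $vv^*=q$, the interchange law and (6) determine all compositions and tensor products. So $(n,m,\omega)$ is a complete invariant of $Q$.

Iterating (6) gives
$$1_{\rho^N}\otimes v=\omega^NS(v\otimes1_{\rho^N}),$$
where $S\in\operatorname{End}(\rho^{2N})$ is a fixed product of translates of $s$. Composing with $v$ gives $v\otimes v=\omega^NS(v\otimes v)$. Hence
$$S(q\otimes q)=\omega^{-N}(q\otimes q).$$
This equation lies in the algebra (4), so $\omega^N$ depends only on $n,m,\delta$. Thus at most $N$ values of $\omega$ occur.

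Finally, consider $X_0\boxtimes\gamma$, where $\gamma^N=\operatorname{Ad}u$ and $\gamma(u)=\zeta u$. We may take $v=v_0\boxtimes u$, where $v_0:1\to X_0^N$ is an isometry with range $q$. Then $\omega=\omega_0\zeta$, with $\omega_0$ independent of $\gamma$.

So the $N$ planar algebras $\mathcal W_{n,m,\zeta}$ are pairwise non-isomorphic and exhaust the possibilities. This completes the proof of Theorem B. ∎
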